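# Random Features Hopfield Networks provably generalize, and sparse training changes the phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hopfield Network that stores superpositions of random features can develop attractors at superpositions it has never seen. The evidence for this consists of simulations and of a replica calculation restricted to dense training examples. We give a rigorous theory for $N$ neurons, $D$ features and $P$ training examples, with any odd numbers $K$ and $L$ of features per training and test example. Unseen examples are surrounded by an energy barrier when $N\gtrsim LD$, $P\gtrsim LD$ and $KP\gtrsim D\ln D$, and none of the three scales can be lowered. For fixed $L$ we also find the exact boundary of the region where unseen examples are fixed points, for both sparse and dense training. The two boundaries differ, so the proposed Gaussian equivalence between sparse and dense training fails.

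---

The Hopfield Model [1] with independent memories is well understood. Its phase diagram, including the spurious mixtures of memories, was derived with statistical physics methods [2]. A memory is an exact fixed point up to a load of $N/(2\ln N)$ [3,4], and is surrounded by an energy barrier up to a load proportional to $N$ [5]. Gayrard [6] proved that mixtures of finitely many memories are fixed points at loads of order $N/\ln N$.

Less is known when the network sees only examples built from hidden features. Negri et al. [7] found that the features become attractors. Kalaj et al. [8] found that unseen examples do as well, and computed replica-symmetric spinodal lines for dense training. They left sparse training open, and suggested that Gaussian equivalence might extend to it. Later work considers other learning rules [9], or noisy copies of archetypes [10]. We know of no earlier proof of the generalization phase for the Hebb rule. In this work we provide one, determine its scale for every sparsity, and solve the exact-retrieval problem for sparse training.

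***Random Features Hopfield Model.*** We use the model of Ref. [8]. The feature matrix $F\in\{\pm1\}^{N\times D}$ has independent uniform entries and rows $x_i$. The training coefficients $\mathbf c_1,\dots,\mathbf c_P$ are independent and uniform among the vectors of $\{0,\pm1\}^D$ with $K$ non-zero entries. An independent test vector $\mathbf t$ is drawn in the same way with $L$ non-zero entries. Both $K$ and $L$ are odd. The training and test examples are

$$\xi_{\nu i}=\operatorname{sign}(x_i\cdot\mathbf c_\nu),\qquad \eta_i=\operatorname{sign}\zeta_i,\qquad \zeta_i=x_i\cdot\mathbf t .$$

For odd $q$ let $a_q=2^{1-q}\binom{q-1}{(q-1)/2}$. Then $2/\pi<qa_q^2\le1$ and $qa_q^2\to2/\pi$. We write $a=a_L$ and $\lambda=Ka_K^2/D$, and set

$$J_{ij}=\frac1{\lambda NP}\sum_{\nu}\xi_{\nu i}\xi_{\nu j},\qquad \mathcal H(s)=-\frac12\sum_{i\ne j}J_{ij}s_is_j .\tag{1}$$

Neurons are updated one at a time, in any order, to the sign of $\sum_{j\neq i}J_{ij}s_j$. A neuron with zero field keeps its state. The factor $1/(\lambda P)$ does not affect this dynamics, and is of order one at fixed $\alpha=P/N$ and $\alpha_D=D/N$. The control parameters are

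$$\sigma^2=\frac{D}{\min(N,P)},\qquad \rho=L\sigma^2,\qquad d=\frac{KP}{D}.$$

Here $d$ is the mean number of training examples that contain a given feature. Below, $c$ and $C$ are positive absolute constants that may change from line to line, and "whp" means with probability tending to one.

***Generalization transition.*** Following Newman [5], we say that $\eta$ has a *barrier at radius* $r$ if every configuration at Hamming distance $r$ from $\eta$ has higher energy than $\eta$. The dynamics started at $\eta$ then stops at a fixed point at distance less than $r$. Two test examples that differ in one feature disagree on $aN/2$ neurons on average. A barrier that separates them should therefore lie at a small multiple of $aN\asymp N/\sqrt L$.

**Theorem 1.** *There is an absolute constant $c_0>0$ such that the following holds for large $D$, with $N$, $P$ and $K,L\le D$ depending on $D$ in any way.*

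*(i) Let $0<\varepsilon\le c_0$, $\rho\le c_0\varepsilon$ and $d\ge\ln D$. With probability at least $1-Ce^{-c\varepsilon/\rho}-C/(\varepsilon\sqrt D)$, every $s$ at distance $\lceil\varepsilon aN\rceil$ from $\eta$ satisfies*
$$\mathcal H(s)\ge\mathcal H(\eta)+\varepsilon a^2N/4 .$$
*The dynamics started at $\eta$ then ends at a fixed point with magnetization at least $1-2\varepsilon/\sqrt L$.*

*(ii) Let $\sigma\le c_0$ and $\rho\ge1/c_0$. With probability at least $1/3$, there is no barrier at any radius $r\le aN$.*

*(iii) Let $\rho\le1$ and $d=o(\ln D)$, and fix $\varepsilon\in(0,1/4)$. Whp there is a path of $\lfloor aN/4\rfloor$ flips of distinct neurons, starting at $\eta$, along which $(\mathcal H-\mathcal H(\eta))/(a^2N)$ never exceeds $o(1)$. From step $\varepsilon aN$ on, this ratio tends uniformly to $-\infty$.*

For dense training, part (i) establishes generalization at finite $\alpha$ and $\alpha_D$, in the setting of the replica calculation of Ref. [8]. It covers all test examples except a fraction exponentially small in $1/\rho$. Taking $L=1$ gives retrieval of the features themselves.

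Parts (i) and (ii) place the transition, for large $L$, at

$$D\asymp \min(N,P)/L .\tag{2}$$

For $K=L=D$ and fixed $\alpha$ this is the law $D\asymp\sqrt N$ seen numerically in Ref. [8]. Equation (2) also covers the intermediate values of $L$.

Part (iii) applies to sparse data with $K,L,\alpha,\alpha_D$ fixed and $\rho\le1$. In that limit the extensive barrier disappears. Since $\mathcal H(\eta)\le1/(2\lambda)=O(N)$, we also get $\min\mathcal H/N\to-\infty$. Thus *the free energy per neuron of the sparse model diverges at every temperature*. The cause is the most frequent feature, whose number of occurrences is much larger than $d$. High-degree vertices dominate the spectrum of a sparse random graph in the same way [11].

***Exact phase boundary.*** Ref. [8] defines generalization by requiring test examples to be fixed points. For this definition we obtain the sharp threshold. Fix $L$ and let

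$$\frac{D\ln N}{N}\to\gamma_N,\qquad \frac{D\ln N}{P}\to\gamma_P,\qquad \gamma_N,\gamma_P\in(0,\infty).$$

With $u=\theta\gamma_P/(Ka_K)$, define

$$\Lambda_K(\theta)=\frac{\gamma_N\theta^2}{2a^2}+\frac K{\gamma_P}\Big[\frac{L+1}2\ln(\cosh u-a_K\sinh u)+\frac{L-1}2\ln(\cosh u+a_K\sinh u)\Big],\tag{3}$$

$$\Lambda_\infty(\theta)=-\theta+\frac{\theta^2}2\Big(\frac{\gamma_N}{a^2}+\frac{\pi L\gamma_P}2\Big).\tag{4}$$

**Theorem 2.** *Let $\Lambda=\Lambda_K$ if $K$ is fixed, and $\Lambda=\Lambda_\infty$ if $K\to\infty$ at any rate, including $K=D$. Put $I=-\min_\theta\Lambda(\theta)$. The probability that $\eta$ is a fixed point tends to $1$ if $I>1$, and to $0$ if $I<1$.*

For dense training the generalization region is therefore

$$D\ln N\Big(\frac2{a_L^2N}+\frac{\pi L}P\Big)<1 .\tag{5}$$

For every fixed $K$ the region is strictly larger. Indeed, Hoeffding's lemma gives $\ln(\cosh u\mp a_K\sinh u)\le\mp a_Ku+u^2/2$. Hence $\Lambda_K$ is at most the right side of (4) with $\pi/2$ replaced by the smaller number $1/(Ka_K^2)$. Expanding (3) in $u$ shows that $\Lambda_K\to\Lambda_\infty$ as $K\to\infty$.

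As an example, take $K=L=3$ and $\gamma_N\to0$. The minimum of (3) is at $e^{2u}=(4+\sqrt{97})/9$, and the threshold is $P\simeq6.13\,D\ln N$. Dense training needs $P\simeq3\pi D\ln N\simeq9.42\,D\ln N$.

***Signal-to-noise analysis.*** We outline the mechanism here and give the proofs in the appendices. Let $h_i=\sum_{j\ne i}J_{ij}\eta_j$, and let $\eta^S$ be $\eta$ with the neurons in $S$ flipped. Expanding (1) gives

$$\mathcal H(\eta^S)-\mathcal H(\eta)=2\sum_{i\in S}\eta_ih_i-2Q(S)+\frac{2|S|}{\lambda N},\qquad Q(S)=\frac1{\lambda NP}\sum_\nu\Big(\sum_{i\in S}\eta_i\xi_{\nu i}\Big)^2 .\tag{6}$$

The signal in $\eta_ih_i$ is of order $a|\zeta_i|$, and the noise is of order $\sigma$, whatever $K$ is (Appendix A). At the weakest neurons, where $|\zeta_i|=1$, the ratio of noise to signal is of order $\sqrt\rho$. Its finite-sample part is $\sqrt{LD/P}$. This corrects the estimate $\sqrt{L^3/(DP)}$ in the arXiv version of Ref. [8], which has the right order only for $L\asymp D$.

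The main difficulty is to bound $Q(S)$ for all $S$ at once, because the entries $\xi_{\nu i}$ are dependent and discontinuous in the features. We compare $Q(S)$ with the total signal $a\sum_{i\in S}|\zeta_i|$ through a contraction argument (Appendix B). This avoids logarithmic losses and needs only second moments of the nonlinear part of the examples.

***Discussion.*** Sparse and dense training differ in two opposite ways. At the threshold of Theorem 2, sparse examples produce less noise and fewer of them are needed. At finite $\alpha$ and $\alpha_D$, their uneven feature counts remove the extensive barrier. The second effect requires $d\ll\ln D$, while $\ln D$ is at most about ten in the simulations of Ref. [8]. This may explain why the dense theory described those simulations well.

Some questions remain open. The constants in Theorem 1 are not sharp, so we do not verify the positions of the replica spinodal lines. At fixed $\rho$, we do not show that the probability in part (i) tends to one. Parts (ii) and (iii) exclude barriers, but they do not exclude nearby fixed points that have no barrier.

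## Appendix A: Signal-to-noise analysis

Write $g(x,\mathbf c)=\operatorname{sign}(x\cdot\mathbf c)$, $\eta(x)=g(x,\mathbf t)$ and $\zeta=x\cdot \mathbf t$, and let $T$ be the support of $\mathbf t$. We condition on $\mathbf t$ unless stated otherwise. We often use $D\le1/\lambda\le\pi D/2$, together with $\mathbb P(\zeta=z)\le a$ for all $z$ and $\mathbb P(|\zeta|=1)\ge a$.

### 1. The mean field

Let $\chi_A(x)=\prod_{k\in A}x_k$. The Fourier expansion of the majority function [12] gives $g(x,\mathbf c)=\sum_Ab_{|A|}\chi_A(x)\chi_A(\mathbf c)$. Here $b_p=0$ for even $p$ and for $p>K$, and otherwise

$$b_p=(-1)^{(p-1)/2}\,a_K\binom{(K-1)/2}{(p-1)/2}\Big/\binom{K-1}{p-1}.\tag{A1}$$

The weights $W_p=\binom Kpb_p^2$ sum to one. The $\chi_A(\mathbf c)$ are orthogonal, so

$$\mathcal K(x,y):=\mathbb E_{\mathbf c}\,g(x,\mathbf c)g(y,\mathbf c)=\sum_A\lambda_A\chi_A(x)\chi_A(y),\qquad \lambda_A=W_{|A|}\Big/\binom D{|A|}.$$

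Singletons have $\lambda_A=\lambda$. The full set has $\lambda_A=\lambda$ if $K=D$, and $\lambda_A=0$ otherwise. So for $K=D$ the product of all features acts as one more feature.

Let $\mathcal A=\{A:3\le|A|<D\}$. By (A1), $W_{D-2}$ and $W_{D-1}$ are at most $C/D$. For $3\le p\le D-3$ we have $\binom Dp\ge\binom D3$. Therefore

$$\max_{A\in\mathcal A}\lambda_A\le CD^{-2},\qquad \Sigma:=\sum_{A\in\mathcal A}\lambda_A^2\le CD^{-3}.\tag{A2}$$

In particular $\lambda_A\le\lambda$ for every $A$ when $D$ is large, and $D\lambda^2\le\mathbb E_y\mathcal K(x,y)^2\le CD\lambda^2$.

Let $m(\mathbf c)=\mathbb E_y\,g(y,\mathbf c)\eta(y)$, and let $\hat\eta(A)$ be the Fourier coefficients of $\eta$. Each singleton in $T$ has $|\hat\eta(A)|=a$, so

$$2\lambda/\pi\le\mathbb E\,m^2=\sum_A\lambda_A\hat\eta(A)^2\le\lambda .\tag{A3}$$

The local field is

$$h_i=\frac1{\lambda P}\sum_\nu g(x_i,\mathbf c_\nu)M_i(\mathbf c_\nu),\qquad M_i(\mathbf c)=\frac1N\sum_{j\ne i}g(x_j,\mathbf c)\eta_j .$$

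Its mean given $x_i$ is $(1-1/N)\varphi(x_i)$, where $\varphi=\lambda^{-1}\sum_A\lambda_A\hat\eta(A)\chi_A$. Split $\varphi=\varphi_0+\varphi_*$, with $\varphi_*$ the sum over $\mathcal A$.

We have $\eta\varphi_0=a|\zeta|$, except when $K=L=D$. In that case the full set contributes, and $\eta\varphi_0=a\big(|\zeta|+(-1)^{(|\zeta|-1)/2}\big)$. Using (A2) and Cauchy–Schwarz for $\varphi_*$, in all cases

$$\tfrac23a|\zeta|\le\eta\varphi_0\le2a|\zeta|,\qquad \mathbb E\varphi_*^2\le CD^{-2},\qquad |\varphi_*|\le CD^{-1/2}.\tag{A4}$$

### 2. The noise

Put $n_i=h_i-\mathbb E[h_i\mid x_i]$, and assume $\sigma\le1$.

**Lemma 1.** *For $y>0$, $\ \mathbb P(|n_i|>y\mid x_i)\le C\exp\big(-cy^2/[\sigma^2(1+y)]\big)$.*

*Proof.* Given $x_i$, the quantity $\mathbb E[h_i\mid F]=(\lambda N)^{-1}\sum_{j\ne i}\mathcal K(x_i,x_j)\eta_j$ is a sum of independent terms. They are bounded by $C\sigma^2$ and have total variance at most $CD/N$. Bernstein's inequality gives the claimed tail for its fluctuation.

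The norm $\|M_i\|=(\mathbb E_{\mathbf c}M_i^2)^{1/2}$ has mean at most $(\lambda+1/N)^{1/2}\le2\sqrt\lambda$. It changes by at most $2/N$ when one row changes. By McDiarmid's inequality, $\|M_i\|^2\le9\lambda(1+y)$ outside an event of probability $e^{-c(1+y)/\sigma^2}$. Given such an $F$, the field $h_i$ is a sum over $\nu$ of independent terms bounded by $C\sigma^2$, with total variance at most $C\sigma^2(1+y)$. A second use of Bernstein's inequality completes the proof. ∎

**Lemma 2.** *If $|\varphi(x_i)|\le1$ and $y>0$, then $\mathbb P(\eta_in_i<-y\mid x_i)\ge\frac12-C(y/\sigma+\sigma^{2/3})$.*

*Proof.* Take the Hoeffding decomposition of the double sum $h_i$ over $(j,\nu)$, and write $\varphi=\varphi(x_i)$:

$$n_i=\frac1{\lambda N}\sum_{j\ne i}\big[\mathcal K(x_i,x_j)\eta_j-\lambda\varphi\big]+\frac{1-1/N}{\lambda P}\sum_\nu\big[g(x_i,\mathbf c_\nu)m(\mathbf c_\nu)-\lambda\varphi\big]+n_i' .$$

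The remainder is a sum of orthogonal terms, and $\mathbb E(n_i')^2\le1/(\lambda^2NP)\le C\sigma^4$. Hence $\mathbb P(|n_i'|>\sigma^{5/3})\le C\sigma^{2/3}$.

The two displayed sums consist of independent terms bounded by $C\sigma^2$. Their variances are at least $cD/N$ and, by (A3), $cD/P$. The Berry–Esseen theorem approximates their total by a centered Gaussian of variance at least $c\sigma^2$, with error $C\sigma$. ∎

## Appendix B: Existence of the barrier

We prove Theorem 1(i). Let $r=\lceil\varepsilon aN\rceil$. The hypotheses give $\varepsilon aN\ge1$, so $r\le2\varepsilon aN$. For $|S|=r$ put

$$w=a\sum_{i\in S}|\zeta_i|\ \ge\ ar\ \ge\ \varepsilon a^2N .$$

We show that, with the stated probability, every such $S$ satisfies

$$\sum_{i\in S}\eta_ih_i\ge\frac{3w}{16},\qquad Q(S)\le\frac w{16}.\tag{B1}$$

By (6), the energy difference is then at least $w/4$, as required.

### 1. The linear term

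Let $Y=\sum_{i=1}^N(a|\zeta_i|/4-\eta_ih_i)_+$. By (A4), its $i$-th term is at most

$$(|n_i|-a|\zeta_i|/8)_++2\varphi_*(x_i)^2/a .$$

For $y=av$ with $v\ge1/8$, the bound of Lemma 1 is at most $Ce^{-cv/\rho}$. Integrating, the first part has conditional mean at most $Cae^{-c|\zeta_i|/\rho}$. We sum over the values of $\zeta_i$ and use $a^{-3}\le CD^{3/2}$ for the second part. This gives

$$\mathbb EY\le Ca^2N\big(e^{-c/\rho}+D^{-1/2}\big).$$

By Markov's inequality and $\rho\le\varepsilon$, we have $Y\le\varepsilon a^2N/16\le w/16$ outside probability $Ce^{-c/\rho}+C/(\varepsilon\sqrt D)$. Since $\sum_{i\in S}\eta_ih_i\ge w/4-Y$, the first half of (B1) follows.

### 2. A uniform bound on signed sums

**Lemma 3.** *Let $(z_i,\tau_i)_{i\le N}$ be i.i.d., with $z_i$ a vector, $\|z_i\|\le B$ and $\tau_i\ge0$. For $y>0$, with probability at least $1-e^{-2y^2}$, all sets $S$ and all choices of signs satisfy*

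$$\Big\|\sum_{i\in S}\pm z_i\Big\|\le\sum_{i\in S}\tau_i+N\sup_{\|v\|\le1}\mathbb E(|z_1\cdot v|-\tau_1)_++(2+y)B\sqrt N .$$

*Proof.* The left side is at most $\sum_{i\in S}\tau_i+Z$, where $Z=\sup_{\|v\|\le1}\sum_{i\le N}(|z_i\cdot v|-\tau_i)_+$. The maps $b\mapsto(|b|-\tau_i)_+$ are 1-Lipschitz and vanish at zero. Symmetrization and the contraction principle [13] give

$$\mathbb EZ\le N\sup_v\mathbb E(|z_1\cdot v|-\tau_1)_++2\,\mathbb E\Big\|\sum_i\epsilon_iz_i\Big\| ,$$

with independent fair signs $\epsilon_i$. The last term is at most $2B\sqrt N$. Each sample changes $Z$ by at most $B$, so McDiarmid's inequality finishes the proof. ∎

### 3. Two spectral bounds

Let $\Theta$ be the $D\times P$ matrix with columns $\mathbf c_\nu$. Since $d\ge\ln D$, Chernoff's bound shows that every row has at most $Cd$ non-zero entries, outside probability $1/D$. Every column has $K\le d$ non-zero entries.

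Consider a matrix with independent fair signs on a fixed support, with at most $n_1$ entries per row and $n_2$ per column. Its expected norm is at most $C(\sqrt{n_1}+\sqrt{n_2}+\sqrt{\ln D})$, where $D$ is its smaller dimension [14]. The norm is convex and 1-Lipschitz in the signs, so it has sub-Gaussian fluctuations [13]. Outside probability $C/D$, therefore,

$$a_K^2\|\Theta\|^2\le Ca_K^2d=C\lambda P .\tag{B2}$$

Decompose the vector $(g(x,\mathbf c_\nu))_\nu\in\mathbb R^P$ as

$$a_K\Theta^{\mathsf T}x+\mathbf 1_{K=D}\,b_D\,\chi_{[D]}(x)\big(\chi_{[D]}(\mathbf c_\nu)\big)_\nu+R(x),\tag{B3}$$

where $R$ collects the modes in $\mathcal A$. On the event (B2), $\|R(x)\|\le C\sqrt P$ for every $x$.

The matrix $G=\mathbb E_xR(x)R(x)^{\mathsf T}$ has entries

$$G_{\nu\nu'}=\sum_{A\in\mathcal A}b_{|A|}^2\chi_A(\mathbf c_\nu)\chi_A(\mathbf c_{\nu'}),\qquad |G_{\nu\nu'}|\le1 .$$

For $\nu\ne\nu'$, orthogonality gives $\mathbb E[G_{\nu\nu'}^2\mid\mathbf c_\nu]=\Sigma$. Let $G_\circ$ be the off-diagonal part of $G$. Separating the closed walks of length four that have four, three or two distinct vertices,

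$$\mathbb E\operatorname{tr}G_\circ^4\le P^4\sum_{A\in\mathcal A}\lambda_A^4+2P^3\Sigma^2+P^2\Sigma .$$

By (A2), $L\le D$ and $P\ge LD$,

$$(D/P)^4\,\mathbb E\operatorname{tr}G_\circ^4\le C\Big(\frac1{D^3}+\frac1{D^2P}+\frac D{P^2}\Big)\le\frac{Ca^4}D .$$

The diagonal of $G$ contributes at most $D/P\le\rho/L\le\varepsilon^{1/8}a$ to $(D/P)\|G\|$. By Markov's inequality, outside probability $C/(\sqrt\varepsilon D)$,

$$(D/P)\|G\|\le2\varepsilon^{1/8}a .\tag{B4}$$

### 4. The quadratic term

Condition on coefficients that satisfy (B2) and (B4). By (B3),

$$Q(S)\le\frac CN\Big\|\sum_{i\in S}\eta_ix_i\Big\|^2+\frac{Cr^2}N+\frac{CD}{NP}\Big\|\sum_{i\in S}\eta_iR(x_i)\Big\|^2 .\tag{B5}$$

The middle term is at most $C\varepsilon w$.

For the first term, we claim that $\mathbb E[(x\cdot v)^4\mathbf 1_{\zeta=z}]\le Ca$ for every unit vector $v$ and every $z$. Split $T$ into two nearly equal halves, and split $x\cdot v$ into the sum over the first half and the rest. Each piece has fourth moment at most $3$, and is independent of the signs in one of the halves. The contribution of that half to $\zeta$ takes any given value with probability at most $Ca$. This proves the claim.

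Apply Lemma 3 with $z_i=x_i$, $B=\sqrt D$ and $\tau_i=\varepsilon^{-1/4}|\zeta_i|^{1/2}$. The claim gives

$$\mathbb E(|x\cdot v|-\tau)_+\le\mathbb E\frac{(x\cdot v)^4}{\tau^3}\le C\varepsilon^{3/4}a\sum_{z\text{ odd}}|z|^{-3/2}\le C\varepsilon^{3/4}a .$$

Cauchy–Schwarz gives $\sum_{i\in S}\tau_i\le\varepsilon^{-1/4}\sqrt{rw/a}\le\varepsilon^{1/4}\sqrt{2Nw}$. Since $\varepsilon a^2N\le w$, the first term of (B5) is at most $C\varepsilon^{1/2}w+C(1+y^2)D$.

For the last term, apply Lemma 3 with $z_i=R(x_i)$, $B=C\sqrt P$ and the constant threshold $\tau=\frac12\sqrt{N\|G\|/r}$. If $G=0$ there is nothing to bound. Otherwise $\mathbb E(|R\cdot v|-\tau)_+\le\|G\|/(4\tau)$, so

$$\Big\|\sum_{i\in S}\eta_iR(x_i)\Big\|\le\sqrt{rN\|G\|}+C(2+y)\sqrt{NP}.$$

By (B4), the last term of (B5) is at most $C\varepsilon^{1/8}w+C(1+y^2)D$.

Finally $D\le\rho N/L\le C(\rho/\varepsilon)w$. Outside probability $2e^{-2y^2}$, and for all $S$ at once,

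$$Q(S)\le C\big[\varepsilon^{1/8}+(1+y^2)\rho/\varepsilon\big]w .$$

Take $y^2=c\varepsilon/\rho$, with $c$ and $c_0$ small enough. This gives the second half of (B1) and proves Theorem 1(i). ∎

## Appendix C: Absence of the barrier

### 1. Too few neurons or examples

We prove Theorem 1(ii). Fix a small absolute constant $\kappa$, and then take $c_0$ small in terms of $\kappa$. Call neuron $i$ *weak* if $a|\zeta_i|\le\kappa\sigma$. The hypotheses give $1\le\kappa\sigma/a\le\sqrt L$. By the local central limit theorem, the number of weak neurons is binomial with mean $\mu\ge c\kappa\sigma N$. Since $\sigma\ge a\sqrt\rho$, we have $\mu\ge10aN$ for small $c_0$.

For a weak neuron, (A4) and $\sigma^2\ge\rho/D$ give $|\varphi(x_i)|\le3\kappa\sigma$. Also $1/(\lambda N)\le\pi\sigma^2/2\le\kappa\sigma$. By Lemma 2 with $y=4\kappa\sigma$, a weak neuron satisfies $\eta_ih_i<-1/(\lambda N)$ with probability at least $0.45$.

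Let $\mathcal U$ be the set of weak neurons with this property. It is no larger than the number of weak neurons, whose variance is at most $\mu$. Therefore

$$0.45\,\mu\le\mathbb E|\mathcal U|\le0.1\,\mu+\mu\,\mathbb P(|\mathcal U|>0.1\mu)+\sqrt\mu .$$

Since $\mu\to\infty$, we have $|\mathcal U|>aN$ with probability at least $1/3$. By (6), flipping any non-empty subset of $\mathcal U$ lowers the energy. ∎

### 2. A frequent feature

We prove Theorem 1(iii). Here $KL\le d=o(\ln D)$. Choose $\omega\to\infty$ so slowly that $\omega d\ln\omega=o(\ln D)$, and let $q=\lceil\omega d\rceil$.

The number of training examples that contain a given feature is $\mathrm{Bin}(P,K/D)$. It equals $q$ with probability at least $(d/q)^qe^{-2d}=D^{-o(1)}$. These $D$ counts are negatively associated [15], so all are below $q$ with probability at most $(1-D^{-o(1)})^D\to0$.

Choose a feature $k$ and $q$ examples that contain it, using only $\Theta$. The support $T$ is uniform and independent of $\Theta$. It therefore avoids the supports of these examples, outside probability $LqK/D\to0$.

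Whp at least $aN/4$ neurons satisfy $|\zeta_i|=1$ and $\eta_i=-x_{ik}$. Let $S_j$ consist of the first $j$ of them. Condition on the columns of $F$ in $T\cup\{k\}$. For each chosen $\nu$, the variables $\eta_i\xi_{\nu i}$ with $i\in S_j$ are independent, with common mean $-c_{\nu k}a_K$.

By Hoeffding's inequality, their sum has modulus at least $a_Kj/2$, outside probability $e^{-a_K^2j/8}$. A union bound over the $q$ examples and over $j\ge\omega^{-1/4}aN$ shows that, whp for all such $j$,

$$Q(S_j)\ge\frac{q\,a_K^2j^2}{4\lambda NP}\ge\frac{\omega j^2}{4N}.$$

Since $\rho\le1$, Lemma 1 and (A4) give $\mathbb E\sum_{i:|\zeta_i|=1}h_i^2\le Ca^3N$. Whp this sum is at most $\omega^{1/8}a^3N$, and then $\sum_{i\in S_j}|h_i|\le\omega^{1/16}\sqrt{ja^3N}$.

Write $j=\beta aN$ with $\beta\le1/4$. The last term of (6) is at most $C\beta a^3N$. Hence

$$\frac{\mathcal H(\eta^{S_j})-\mathcal H(\eta)}{a^2N}\le C\omega^{1/16}\sqrt\beta-\frac{\omega\beta^2}2\,\mathbf 1_{\beta\ge\omega^{-1/4}} .$$

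The right side is at most $C\omega^{-1/16}$ for $\beta<\omega^{-1/4}$. For larger $\beta$ it is at most $C\omega^{1/16}-\omega^{1/2}/2$, which tends to $-\infty$. ∎

## Appendix D: Exact phase boundary

We prove Theorem 2. Write $\ell=\ln N$. In this appendix constants may depend on $L$, $\gamma_N$, $\gamma_P$, and on $K$ when it is fixed.

### 1. Reduction to two independent sums

Define

$$U_i=\frac1{\lambda P}\sum_\nu g(x_i,\mathbf c_\nu)m(\mathbf c_\nu),\qquad V_i=\frac1N\sum_{j\ne i}\eta_j\sum_{k\notin T}x_{ik}x_{jk}.$$

We claim that

$$\max_i|h_i-U_i-V_i|\to0\quad\text{in probability}.\tag{D1}$$

Let $e(\mathbf c)=N^{-1}\sum_jg(x_j,\mathbf c)\eta_j-m(\mathbf c)$. Then

$$h_i-U_i=\frac1{\lambda P}\sum_\nu g(x_i,\mathbf c_\nu)e(\mathbf c_\nu)-\frac{\eta_i}{\lambda N},\tag{D2}$$

and the last term is $O(1/\ell)$. By the inequalities of Markov and Hoeffding, whp $F$ satisfies

$$\mathbb E_{\mathbf c}e^2\le\ell^{1/2}/N,\qquad \mathbb P_{\mathbf c}(|e|>N^{-1/3})\le N^{-3}.$$

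Fix such an $F$ and truncate $e$ at $N^{-1/3}$. Whp this changes no term of (D2), and it changes the mean by $o(1)$. The truncated terms are independent and $O(N^{-1/3})$, with total variance $O(\ell^{-3/2})$. By Bernstein's inequality and a union bound over $i$, we may replace the sum in (D2) by its mean. Up to $o(1)$, this mean is

$$\frac1N\sum_{j\ne i}\big[\lambda^{-1}\mathcal K(x_i,x_j)\eta_j-\varphi(x_i)\big].$$

Now split the modes of $\mathcal K$ into three groups.

- The singletons outside $T$ give $V_i$.
- The singletons in $T$ and the full set give an average of bounded, centered, independent terms. It is uniformly $o(1)$ by Hoeffding's inequality.
- The modes in $\mathcal A$ give a centered sum of variance at most $\Sigma/(\lambda^2N)\le C/(DN)$. It is uniformly $o(1)$ by Chebyshev's inequality and a union bound.

This proves (D1). It remains to study $X_i=-\eta_i(U_i+V_i)/a$.

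### 2. Generating functions

Condition on the restrictions $\mathbf c_\nu|_T$, which determine $m(\mathbf c_\nu)$. Since $d\to\infty$, Chebyshev's inequality shows that whp

$$\sum_\nu c_{\nu k}c_{\nu k'}=d\,(\delta_{kk'}+o(1))\qquad(k,k'\in T).\tag{D3}$$

For fixed $K$, also whp no example meets $T$ in two features, because $P/D^2\to0$. We fix restrictions with these properties. Condition also on $x_i$, and put $z=|\zeta_i|$.

The variable $NV_i$ is a sum of $(N-1)(D-L)$ fair signs, independent of $U_i$. It contributes $\gamma_N\theta^2/(2a^2)$ to the limit of $\ell^{-1}\ln\mathbb Ee^{\theta\ell X_i}$.

*Fixed $K$.* An example that meets $T$ in feature $k$ has $m(\mathbf c_\nu)=a_Ka\,c_{\nu k}t_k$. Since $\lambda P=a_K^2d$, it contributes $-Y_\nu/(a_Kd)$ to $X_i$, where

$$Y_\nu=\eta_ic_{\nu k}t_k\,g(x_i,\mathbf c_\nu)\in\{\pm1\},\qquad \mathbb EY_\nu=a_K\eta_it_kx_{ik}.$$

The $Y_\nu$ are independent. Exactly $(L+z)/2$ features of $T$ have $\eta_it_kx_{ik}=1$, and each feature of $T$ lies in $(K/\gamma_P+o(1))\ell$ examples. The limit is therefore (3), with $L\pm1$ replaced by $L\pm z$.

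*Growing $K$.* By (A1), $|b_p|\le Ca_K/K$ for $3\le p\le L$. Hence

$$m(\mathbf c)=a_K\big[a\,\mathbf c\cdot\mathbf t+O(1/K)\big],\qquad \mathbb E\big[g(x,\mathbf c)\,\big|\,\mathbf c|_T\big]=a_K\Big[\sum_{k\in T}x_kc_k+O(1/K)\Big].$$

Both vanish when $\mathbf c|_T=0$, which leaves $O(d)$ examples. By (D3), $\eta_iU_i/a$ has mean $z+o(1)$ and variance

$$\frac{L+o(1)}{\lambda P}=\frac{\pi L\gamma_P/2+o(1)}\ell .$$

Its independent terms are $O(a_K/\ell)=o(1/\ell)$, so only these two cumulants contribute. The limit is (4), with $-\theta$ replaced by $-z\theta$.

In both cases the convergence is uniform in $x_i$. The limit equals $\Lambda(\theta)$ for $z=1$, and is at most $\Lambda(\theta)$ for every $z$ when $\theta\ge0$. The function $\Lambda$ is smooth, strictly convex and superlinear, with $\Lambda'(0)=-1$. Its minimum is thus attained at some $\theta>0$.

### 3. Stability for $I>1$

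Choose $\theta,\delta>0$ with $\Lambda(\theta)+\theta\delta<-1$. Chernoff's bound gives

$$\mathbb P(X_i\ge-\delta)\le N^{\Lambda(\theta)+\theta\delta+o(1)}=o(1/N).$$

By a union bound and (D1), whp $\eta_ih_i>0$ for every $i$.

### 4. Instability for $I<1$

We combine a second-moment bound with concentration, an idea that goes back to Frieze [16].

Let $\mathcal I_0$ consist of the first $\lfloor N/\ell^2\rfloor$ neurons. For $i\in\mathcal I_0$, delete from $V_i$ the terms with $j\in\mathcal I_0$. By Hoeffding's inequality, this whp changes all these $V_i$ by $o(1)$. It does not change the limits above.

Condition on the rows in $\mathcal I_0$. Whp their pairwise scalar products are at most $D^{2/3}$ in modulus, and $\mathcal I=\{i\in\mathcal I_0:\zeta_i=1\}$ has $N^{1-o(1)}$ elements. Each $X_i$ with $i\in\mathcal I$ is now a sum of functions of the independent variables $\mathbf c_\nu$ and $x_j$, $j\notin\mathcal I_0$. The terms are $O(1/\ell)$, the total variance is $O(1/\ell)$, and $\mathbb EX_i=-1+o(1)$.

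Uniformly over distinct $i,i'\in\mathcal I$,

$$\ell^{-1}\ln\mathbb Ee^{\theta\ell(X_i+X_{i'})}\to2\Lambda(\theta).\tag{D4}$$

For the $V$ part, this follows from $\|x_i+x_{i'}\|^2=(2+o(1))D$.

For the $U$ part, it suffices that the two signs $g(x_i,\mathbf c)$ and $g(x_{i'},\mathbf c)$ have conditional covariance $o(1)$ given $\mathbf c|_T$. The two rows agree on a fraction $\frac12+o(1)$ of the coordinates.

- For fixed $K$, the pairs $(c_kx_{ik},c_kx_{i'k})$ on the support outside $T$ are therefore asymptotically independent and uniform on $\{\pm1\}^2$.
- For growing $K$, a fraction $\frac12+o(1)$ of the support falls in the agreement set, in probability. The central limit theorem then shows that $(x_i\cdot\mathbf c,\,x_{i'}\cdot\mathbf c)/\sqrt K$ tends to a pair of independent Gaussians.

This proves (D4).

Let $\Lambda^*(y)=\sup_\theta[\theta y-\Lambda(\theta)]$. It is continuous and $\Lambda^*(0)=I<1$, so we can fix $y\in(0,1)$ with $\Lambda^*(y)<1$. The Gärtner–Ellis theorem [17] applies because $\Lambda$ is finite and differentiable on $\mathbb R$. Together with Chernoff's bound and (D4), it gives

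$$\mathbb P(X_i>y)=N^{-\Lambda^*(y)+o(1)},\qquad \mathbb P(X_i>y,\,X_{i'}>y)\le N^{-2\Lambda^*(y)+o(1)} .$$

The second-moment inequality for the number of $i\in\mathcal I$ with $X_i>y$ now yields

$$\mathbb P\Big(\max_{i\in\mathcal I}X_i>y\Big)\ge N^{-o(1)} .\tag{D5}$$

Put $Z=\max_{i\in\mathcal I}(X_i-\mathbb EX_i)$. The generating function at $\theta=1$ gives $\mathbb EZ=O(1)$. We use the inequalities of Klein and Rio [18]. For a maximum $Z$ of sums of independent centered terms, with terms bounded by $b$ and each sum of variance at most $v$,

$$\mathbb P(|Z-\mathbb EZ|\ge\delta)\le2\exp\Big(-\frac{\delta^2}{2v+4b\,\mathbb EZ+3b\delta}\Big).$$

Here $b$ and $v$ are $O(1/\ell)$, so the right side is at most $2N^{-c\delta^2}$ for $\delta\le1$. This is compatible with (D5) only if $\mathbb EZ\ge1+2y/3$ for large $N$.

The same inequality then gives $Z\ge1+y/2$ whp, so some $X_i$ exceeds $y/3$. By (D1), whp that neuron has $\eta_ih_i<0$, and $\eta$ is not a fixed point. ∎
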